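# A short proof of the anelastic limit for the degenerate compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fanelli and Zatorska justified the low Mach, low Froude number limit of the Navier–Stokes equations with degenerate viscosity and cold pressure, for weak solutions on $\mathbb T^3$ with ill-prepared data. We give a short, elementary proof of their theorem. We multiply the test function by an explicit approximation of $b/\rho$, where $b$ is the static density. The singular force is then controlled by one Cauchy–Schwarz inequality. The proof needs no acoustic wave system, commutator estimates or Littlewood–Paley theory. It also relaxes the conditions $\kappa>3$ and $\kappa\ge\gamma-2$ on the cold pressure to $\kappa>1$.

## 1. Introduction

### 1.1. The theorem

Let $\Omega=\mathbb T^3$, $\nu>0$, $G\in C^3(\Omega)$ and $0<\varepsilon\le1$. We consider

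$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u-\nu\rho\,\mathbb Du)+\varepsilon^{-2}\big(\nabla p(\rho)-\rho\nabla G\big)=0,
\end{aligned}\tag{1}
$$

with $p(\rho)=\rho^\gamma/\gamma-\rho^{-\kappa}/\kappa$. The symmetric and antisymmetric parts of $\nabla u$ are denoted by $\mathbb Du$ and $\mathbb Au$. The pressure potential $H$ and its relative version are given by

$$H''(s)=p'(s)/s=s^{\gamma-2}+s^{-\kappa-2},\qquad H(s|\sigma)=H(s)-H(\sigma)-H'(\sigma)(s-\sigma).$$

Fix a static state, that is, a positive $b\in C^3(\Omega)$ with $\nabla p(b)=b\nabla G$. Equivalently, $\nabla G=\nabla H'(b)$. Put $r=\rho/b$ and

$$\mathcal E=\int_\Omega\Big(\tfrac12\rho|u|^2+\varepsilon^{-2}H(\rho|b)\Big),\qquad \mathcal F=\int_\Omega\rho\,|u+\nu\nabla\ln r|^2 .$$

For $T>0$ write $Q=(0,T)\times\Omega$ and $L^aX=L^a(0,T;X(\Omega))$. We use the notion of solution of Fanelli and Zatorska [FZ, §2].

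**Definition.** A pair $(\rho,u)$ with $\rho\ge0$ is a *global finite energy weak solution* with data $(\rho_{0,\varepsilon},u_{0,\varepsilon})$ if the following hold for every $T>0$.

(a) One has $\rho\in L^\infty L^\gamma$ and $\rho^{-1}\in L^\infty L^\kappa$. The fields $\nabla\sqrt\rho$ and $\sqrt\rho\,u$ lie in $L^\infty L^2$, and $\sqrt{H''(\rho)}\,\nabla\rho$ and $\sqrt\rho\,\nabla u$ lie in $L^2(Q)$.

(b) For all smooth $\xi$ and $\Psi$ with compact support in $[0,T)\times\Omega$,

$$\int_\Omega\rho_{0,\varepsilon}\,\xi(0)+\iint_Q(\rho\,\partial_t\xi+\rho u\cdot\nabla\xi)=0,\tag{2}$$

$$M(\Psi)=-\varepsilon^{-2}\iint_Q\big(p(\rho)\operatorname{div}\Psi+\rho\nabla G\cdot\Psi\big).\tag{3}$$

Here $M$ collects the nonsingular terms:

$$M(\Psi):=\int_\Omega\rho_{0,\varepsilon}u_{0,\varepsilon}\cdot\Psi(0)+\iint_Q(\rho u\cdot\partial_t\Psi+\Sigma:\nabla\Psi),\qquad \Sigma:=\rho u\otimes u-\nu\rho\,\mathbb Du .$$

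(c) For a.e. $t<T$, the energy and Bresch–Desjardins inequalities hold, with $C_0$ independent of $\varepsilon$:

$$\mathcal E(t)+\nu\int_0^t\!\!\int_\Omega\rho|\mathbb Du|^2\le\mathcal E(0),\tag{4}$$

$$\mathcal F(t)+\nu\int_0^t\!\!\int_\Omega\Big(\varepsilon^{-2}b^2H''(\rho)|\nabla r|^2+\rho|\mathbb Au|^2\Big)\le C_0e^{C_0(1+T)}.\tag{5}$$

Inequality (5), with its uniform constant, is part of the definition in [FZ]. That paper also derives it as an a priori estimate for smooth solutions. We give a short derivation in the Appendix.

**Theorem.** *Let $\gamma>1$ and $\kappa>1$. Set $g=\min\{\gamma,2\}$ and $p_1=2\kappa/(\kappa+1)$. Let $(\rho_\varepsilon,u_\varepsilon)$ be global finite energy weak solutions with data $\rho_{0,\varepsilon}=b+\varepsilon\phi_{0,\varepsilon}$ and $u_{0,\varepsilon}$. Assume that $\mathcal E(0)+\mathcal F(0)$ is bounded, and that $(\phi_{0,\varepsilon},u_{0,\varepsilon})$ is bounded in $L^\infty(\Omega)$ and converges weakly-$*$ to $(\phi_0,u_0)$. Then, along a subsequence $\varepsilon\to0$:*

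1. *$\rho_\varepsilon\to b$ strongly in $L^\infty_{\rm loc}(\mathbb R_+;L^s)$ for all $1\le s<3$.*
2. *$\phi_\varepsilon:=(\rho_\varepsilon-b)/\varepsilon\rightharpoonup\phi$ in $L^2_{\rm loc}(\mathbb R_+;W^{1,g})$. The limit is the function of $b$ given by $\phi=c/H''(b)$, where $c=\int_\Omega\phi_0\big/\int_\Omega H''(b)^{-1}$.*
3. *$u_\varepsilon\to U$ weakly-$*$ in $L^\infty(\mathbb R_+;L^{p_1})\cap L^2_{\rm loc}(\mathbb R_+;W^{1,p_1})$.*
4. *$\operatorname{div}(bU)=0$ a.e. For every $T>0$ and every $\psi\in C^1_c([0,T)\times\Omega;\mathbb R^3)$ with $\operatorname{div}(b\psi)=0$,*

$$\int_\Omega bu_0\cdot\psi(0)+\iint_Q\big(bU\cdot\partial_t\psi+bU\otimes U:\nabla\psi-\nu b\,\mathbb DU:\nabla\psi\big)=0.\tag{6}$$

Assertion 4 says that $U$ is a weak solution of the anelastic system

$$\operatorname{div}(bU)=0,\qquad \partial_tU+U\cdot\nabla U+\nabla\pi=\nu b^{-1}\operatorname{div}(b\,\mathbb DU).$$

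Its initial datum is the weighted Helmholtz projection $U_0=b^{-1}\mathbb P_b[bu_0]$. Indeed, $u_0-U_0$ is by definition a gradient, so $u_0$ can be replaced by $U_0$ in (6).

For $\kappa>3$ and $\kappa\ge\gamma-2$, this is the main theorem of [FZ]. The arXiv statement of that theorem prints $\nabla U$ for $\mathbb DU$ in (6). This is a misprint: the limit system in [FZ] and the last step of the proof there both have $\mathbb DU$.

### 1.2. Earlier work

For constant viscosity and ill-prepared data, the anelastic limit of weak solutions is due to Masmoudi [M] and to Feireisl, Málek, Novotný and Straškraba [FMNS]. For degenerate viscosity, Bresch, Gisclon and Lin [BGL] treated well-prepared data, with quadratic pressure and added drag.

After [FZ], Chaudhuri, Fanelli, Li and Zatorska [CFLZ] removed the cold pressure in two settings: well-prepared data on $\mathbb T^3$, and ill-prepared data with vanishing viscosity on $\mathbb R^3$. In both, the limit is a strong solution. Ou and Wang [OW] treat local strong solutions with constant viscosity in bounded domains. These results do not contain the theorem of [FZ], and the original proof is the only one I know.

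That proof follows the local method of Lions and Masmoudi [LM, M]. It has four main parts:

- The equations are written as an acoustic wave system and smoothed by Littlewood–Paley cut-offs, which produces commutators.
- The convective term is approximated, using several decompositions of the density and momentum.
- A compensated compactness computation reduces that term to a vorticity term and a quadratic density term.
- The pressure is expanded to second order, with separate estimates on three density regions and in several ranges of $\gamma$. Its quadratic part is then shown to cancel the density term.

### 1.3. What is new

For smooth solutions, dividing the momentum equation by $\rho$ gives

$$\partial_tu+\operatorname{curl}u\times u+\nabla\Big(\frac{|u|^2}2+\frac{H'(\rho)-H'(b)}{\varepsilon^2}\Big)=\frac\nu\rho\operatorname{div}(\rho\,\mathbb Du).$$

The singular force is now an exact gradient, and only the compactness of the vorticity matters. This observation is classical for smooth flows; see for example [C].

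For weak solutions, the division amounts to testing (3) with $\psi/r$, which is too rough. Our point is that a crude approximation of $1/r$ is enough. By Lemma 3, for multipliers $\theta$ that are uniformly Lipschitz in space, the singular force tested against $\theta\psi$ is small as soon as $\bar r\theta-1$ is small compared with $\varepsilon$ in $L^2(Q)$. Here $\bar r$ is a truncation of $r$. Since $1/r\approx2-r$, we take

$$\theta=2-Jr,\qquad J\text{ a Fejér mean}.$$

The momentum equation is never smoothed, so no commutators arise. The quadratic part of the pressure is never computed. In addition, all the required smallness estimates for the density follow from the single function $r^{\gamma/2}-r^{-\kappa/2}$, with no case distinction in $\gamma$.

The compactness of the vorticity is an ingredient we share with [FZ]. Correcting a test function is a familiar device [E]. Our correction generates the same type of product, density fluctuation times momentum, whose time derivative is used in [LM, M].

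We use no result from [FZ]. Beyond Hölder's inequality and weak compactness, we need only the Sobolev, Poincaré and Rellich theorems and the compactness of $BV(0,T)\subset L^2(0,T)$. The theorem concerns any given family of weak solutions; their existence is a separate question that we do not address.

**Conventions.** We fix $T$ and usually omit the index $\varepsilon$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $\varepsilon$ and of the integer $N$ introduced in Section 4. Constants $C_N$ may depend on $N$. The symbol $o(1)$ refers to $\varepsilon\to0$ with everything else fixed.

All coefficients in (2) and (3) are integrable. By mollification and dominated convergence, both identities therefore hold for Lipschitz test functions that vanish near $t=T$.

## 2. Uniform bounds

Since $\rho|\nabla\ln r|^2=4b|\nabla\sqrt r|^2$, inequalities (4) and (5) give

$$\|\sqrt\rho\,u\|_{L^\infty(\mathbb R_+;L^2)}+\|\sqrt\rho\,\nabla u\|_{L^2(Q)}+\|\nabla\sqrt r\|_{L^\infty L^2}\lesssim1.\tag{7}$$

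Define the truncated density and its enthalpy by

$$\bar r=\min\{2,\max\{\tfrac12,r\}\},\qquad\bar\rho=b\bar r,\qquad h=H'(\bar\rho)-H'(b).$$

**Lemma 1 (density).** *We have*

$$\|r-1\|_{L^\infty L^1}+\|\bar r-1\|_{L^2H^1}+\|\nabla h\|_{L^2(Q)}\lesssim\varepsilon,\tag{8}$$

$$\|r-\bar r\|_{L^\infty L^1}\lesssim\varepsilon^2,\qquad\|\rho-\bar\rho\|_{L^1(Q)}+\|p(\rho)-p(\bar\rho)\|_{L^1(Q)}\lesssim\varepsilon^3.\tag{9}$$

*Moreover, $\rho^{-1}$ is bounded in $L^\infty(\mathbb R_+;L^\kappa)$, $\rho\to b$ in $L^\infty L^s$ for $1\le s<3$, and $\phi_\varepsilon$ is bounded in $L^2W^{1,g}$.*

*Proof.* Let $Z(s)=s^{\gamma/2}-s^{-\kappa/2}$ and $z=Z(r)$. As $b\simeq1$, we have $Z'(s)^2\simeq H''(s)\simeq H''(bs)$. Integrating the second relation twice from $s=1$ gives $H(s|1)\simeq H(bs|b)$. The ratio $Z(s)^2/H(s|1)$ has finite limits at $0$, $1$ and $\infty$, so it is bounded. Hence

$$z^2\lesssim H(\rho|b),\qquad|\nabla z|^2\lesssim H''(\rho)|\nabla r|^2.\tag{10}$$

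(To justify the chain rule, truncate $r$ at the levels $1/k$ and $k$ and let $k\to\infty$.) By (4), (5) and the embedding $H^1\subset L^4$,

$$\|z\|_{L^\infty(\mathbb R_+;L^2)}+\|z\|_{L^2H^1}\lesssim\varepsilon,\qquad\iint_Q|z|^3\le\|z\|_{L^\infty L^2}\|z\|_{L^2L^4}^2\lesssim\varepsilon^3.\tag{11}$$

Since $Z(1)=0$ and $Z'>0$, we have $|\bar r-1|\lesssim|z|$ and $|\nabla\bar r|\lesssim|\nabla z|$. The identity

$$b\nabla h=b^2H''(\bar\rho)\nabla\bar r+\big(p'(\bar\rho)-p'(b)\big)\nabla b\tag{12}$$

then gives $|\nabla h|\lesssim|\nabla z|+|z|$. Outside $[\frac12,2]$, one of the two powers in $Z$ exceeds the other by a fixed factor, so

$$1+r^\gamma+r^{-\kappa}\lesssim z^2\quad\text{on }\{r\ne\bar r\}.\tag{13}$$

Consequently $|r-\bar r|+|p(\rho)-p(\bar\rho)|\lesssim\min\{z^2,|z|^3\}$ and $\rho^{-\kappa}\lesssim1+z^2$ everywhere. Together with (11), these pointwise bounds prove (8), (9) and the bound on $\rho^{-1}$.

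By (7) and (8), $\sqrt r$ is bounded in $L^\infty H^1$, so $r$ is bounded in $L^\infty L^3$. Interpolation with (8) gives $\rho\to b$ in $L^\infty L^s$ for $s<3$.

Finally, $Z'(s)\gtrsim s^{g/2-1}$ because $-\kappa\le g\le\gamma$. Thus $|\nabla r|\lesssim r^{1-g/2}|\nabla z|$, and Hölder's inequality gives

$$\|\nabla r\|_{L^2L^g}\lesssim\|r\|_{L^\infty L^g}^{1-g/2}\|\nabla z\|_{L^2(Q)}\lesssim\varepsilon.$$

By (8) and Poincaré's inequality, $\phi_\varepsilon=b(r-1)/\varepsilon$ is bounded in $L^2W^{1,g}$. ∎

By (7) and the bound on the mass, $\rho u$ and $\rho u\otimes u$ are bounded in $L^\infty L^1$, and $\rho\nabla u$ is bounded in $L^2L^1$. In particular, $\Sigma$ is bounded in $L^1(Q)$. Next, apply Hölder's inequality

$$\|f\|_{L^{2\kappa/(\kappa+1)}}\le\|\rho^{-1}\|_{L^\kappa}^{1/2}\|\sqrt\rho\,f\|_{L^2}\tag{14}$$

to $f=u$ and $f=\nabla u$. It shows that $u$ is bounded in $L^\infty(\mathbb R_+;L^{p_1})$ and in $L^2W^{1,p_1}$.

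A diagonal extraction in $T$ now gives all the convergences in assertions 1–3. We keep this subsequence from now on. It remains to identify $\phi$ and to prove assertion 4.

**Lemma 2 (velocity).** *There are $q\in(\frac32,2)$ and fields $v=v_\varepsilon\rightharpoonup U$ in $L^2W^{1,q}$ such that*

$$\rho u-bv\to0\ \text{ in }L^2L^1,\qquad\Sigma-(bv\otimes v-\nu b\,\mathbb Dv)\to0\ \text{ in }L^1(Q).\tag{15}$$

*Proof.* If $\kappa>3$, as in [FZ], take $v=u$ and $q=p_1$. Since $q>\frac32$, we have $W^{1,q}\subset L^{2q}$. So $v$ and $\nabla v$ are bounded in $L^2L^q$, and $v\otimes v$ is bounded in $L^1L^q$. The conjugate exponent satisfies $q'<3$, so $\rho-b\to0$ in $L^\infty L^{q'}$. This gives (15).

If $1<\kappa\le3$, we discard a small set of times. By (11), the set $B=\{t<T:\|z(t)\|_{L^6}>1\}$ has measure $O(\varepsilon^2)$. Put $v=u$ for $t\notin B$ and $v=0$ for $t\in B$.

For $t\notin B$, the inequality $\rho^{-\kappa}\lesssim1+z^2$ bounds $\rho^{-1}$ in $L^{3\kappa}$. At these times, (14) and the preceding argument apply with $3\kappa>3$ in place of $\kappa$, and with $q=6\kappa/(3\kappa+1)$. On $B$, the bounds listed after Lemma 1 show that $1_Bu$ and $1_B\rho u$ tend to zero in $L^2L^1$, and that $1_B\Sigma\to0$ in $L^1(Q)$. Hence $v\rightharpoonup U$ and (15) holds. ∎

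In particular $\rho u\rightharpoonup bU$. Passing to the limit in (2) gives $\operatorname{div}(bU)=0$. This holds a.e. because $U\in L^2W^{1,q}$.

## 3. The singular force

**Lemma 3.** *Let $\Psi$, $\psi$ and the scalar $\theta$ be Lipschitz on $\overline Q$. Suppose that $\Psi$ and $\psi$ vanish near $t=T$ and that $\operatorname{div}(b\psi)=0$. Then, with constants independent of these functions,*

$$M(\Psi)=\varepsilon^{-2}\iint_Q\bar\rho\,\nabla h\cdot\Psi+O\big(\varepsilon\|\Psi\|_{L^\infty W^{1,\infty}}\big),\tag{16}$$

$$|M(\theta\psi)|\lesssim\varepsilon^{-1}\|\bar r\theta-1\|_{L^2(Q)}\|\psi\|_{L^\infty(Q)}+\varepsilon\|\theta\psi\|_{L^\infty W^{1,\infty}}.\tag{17}$$

*Proof.* By (9), replacing $\rho$ by $\bar\rho$ on the right of (3) costs $O(\varepsilon\|\Psi\|_{L^\infty W^{1,\infty}})$. Since $\nabla p(\bar\rho)-\bar\rho\nabla G=\bar\rho\nabla h$, integration by parts gives (16).

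The field $b\psi$ is orthogonal to gradients, so

$$\iint_Q\bar\rho\,\nabla h\cdot\theta\psi=\iint_Q(\bar r\theta-1)\,\nabla h\cdot b\psi .$$

The Cauchy–Schwarz inequality and (8) give (17). ∎

## 4. Proof of the theorem

Let $J=J_N$ be convolution in $x$ with the Fejér kernel $K_N$ of $\mathbb T^3$. This kernel is an even, nonnegative trigonometric polynomial with integral one. The operators $J_N$ are contractions on $L^3$ that converge strongly to the identity, hence uniformly on compact sets. The embedding $W^{1,q}\subset L^3$ is compact because $q>\frac32$. Therefore

$$\eta_N:=\|I-J_N\|_{W^{1,q}\to L^3}\longrightarrow0\qquad(N\to\infty).$$

Since $q<2$, we also have $\|I-J_N\|_{H^1\to L^2}\lesssim\eta_N$.

### Step 1. The choice $\theta=1$ gives compactness of the vorticity

Fix a smooth field $a(x)$ and let $f_\varepsilon(t)=\int_\Omega\rho u\cdot b^{-1}\operatorname{curl}a$. These functions are uniformly bounded. Apply (17) with $\theta=1$ and $\psi=\chi(t)\,b^{-1}\operatorname{curl}a$, where $\chi\in C_c^\infty(0,T)$. By (8) and the $L^1$ bound on $\Sigma$,

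$$\Big|\int_0^Tf_\varepsilon\,\chi'\Big|\le C_a\|\chi\|_{L^\infty}.$$

So $(f_\varepsilon)$ is bounded in $BV(0,T)$, hence precompact in $L^2(0,T)$. By (15), $f_\varepsilon-\int_\Omega a\cdot\operatorname{curl}v\to0$ in $L^2(0,T)$. Since $v\rightharpoonup U$, each Fourier coefficient of $\operatorname{curl}v$ therefore converges strongly in $L^2(0,T)$ to that of $\operatorname{curl}U$. Thus, for fixed $N$,

$$J\operatorname{curl}v\to J\operatorname{curl}U\quad\text{strongly in }L^2L^\infty.\tag{18}$$

### Step 2. The choice $\theta=2-Jr$ removes the singular force

Fix $\psi$ as in assertion 4. From now on, constants may depend on $\psi$. Put $\theta=2-Jr$.

We first check that $\theta\psi$ is an admissible test function. Testing (2) with $\chi(t)K_N(x-\cdot)/b$ gives $\partial_t\theta=\Lambda(\rho u)$, where

$$\Lambda m(x):=J(b^{-1}\operatorname{div}m)(x)=-\int_\Omega m(y)\cdot\nabla_y\frac{K_N(x-y)}{b(y)}\,dy .$$

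For fixed $N$, the operator $\Lambda$ is bounded from $L^1$ to $L^\infty$. So $\partial_t\theta$ is bounded. Moreover $\theta-1=J(1-r)$, and (8) gives

$$\|\theta-1\|_{L^\infty W^{1,\infty}}\le C_N\varepsilon.\tag{19}$$

Hence $\theta$ is Lipschitz on $\overline Q$. By continuity, $|\theta-1|\le C_N\varepsilon$ also at $t=0$.

Now write

$$\bar r\theta-1=(I-J)(\bar r-1)+J(\bar r-r)+(\bar r-1)(\theta-1).$$

By (8), (9) and (19), this gives $\|\bar r\theta-1\|_{L^2(Q)}\lesssim\eta_N\varepsilon+C_N\varepsilon^2$. Then (17) yields

$$M(\theta\psi)=O(\eta_N)+o(1).\tag{20}$$

On the other hand, expand $M(\theta\psi)$ from its definition. By (19), the only extra term that can survive is the one containing $\partial_t\theta$:

$$M(\theta\psi)=M(\psi)+\iint_Q(\rho u\cdot\psi)\,\Lambda(\rho u)+o(1).$$

By (15), we may replace $\rho u$ by $bv$ and $\Sigma$ by $bv\otimes v-\nu b\,\mathbb Dv$ on the right, at a cost $o(1)$. Since $v\rightharpoonup U$ and $\rho_{0,\varepsilon}u_{0,\varepsilon}\rightharpoonup bu_0$, the initial term and the terms linear in $v$ converge to

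$$\mathcal L:=\int_\Omega bu_0\cdot\psi(0)+\iint_Q\big(bU\cdot\partial_t\psi-\nu b\,\mathbb DU:\nabla\psi\big).$$

Comparing with (20), we obtain

$$\mathcal L+\mathcal N(v)=O(\eta_N)+o(1),\qquad\mathcal N(w):=\iint_Q\big(bw\otimes w:\nabla\psi+(bw\cdot\psi)\,\Lambda(bw)\big).\tag{21}$$

### Step 3. Passage to the limit

Put $\zeta=b\psi$, so that $\operatorname{div}\zeta=0$. For $w\in L^2W^{1,q}$, let $d=b^{-1}\operatorname{div}(bw)$, so that $\Lambda(bw)=Jd$. Integrate by parts and use $w\cdot\nabla w=\frac12\nabla|w|^2+\operatorname{curl}w\times w$. The gradient drops out, and

$$\mathcal N(w)=-\iint_Q(w\cdot\zeta)\,(I-J)d-\iint_Q(w\times\zeta)\cdot\operatorname{curl}w .$$

This identity extends from smooth $w$ by density, since $W^{1,q}\subset L^3$ and $L^q\subset L^{3/2}$.

Split $\operatorname{curl}w=J\operatorname{curl}w+(I-J)\operatorname{curl}w$. Move the symmetric operator $I-J$ onto the factors $w\cdot\zeta$ and $w\times\zeta$. Hölder's inequality with exponents $3$ and $\frac32$ gives

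$$\Big|\mathcal N(w)+\iint_Q(w\times\zeta)\cdot J\operatorname{curl}w\Big|\lesssim\eta_N\|w\|_{L^2W^{1,q}}^2.\tag{22}$$

Apply (22) to $w=v$ and to $w=U$. By (18) and $v\rightharpoonup U$, the integral in (22) for $v$ converges to the one for $U$. Hence $\mathcal N(v)=\mathcal N(U)+O(\eta_N)+o(1)$. Also $\Lambda(bU)=0$, because $\operatorname{div}(bU)=0$. Letting $\varepsilon\to0$ in (21), we find

$$\Big|\mathcal L+\iint_QbU\otimes U:\nabla\psi\Big|\lesssim\eta_N .$$

The left side does not depend on $N$. Letting $N\to\infty$ proves (6).

### Step 4. Identification of $\phi$

Let $a\in C_c^\infty(Q;\mathbb R^3)$. Since $M(a/b)$ is bounded, (16) gives $\iint_Q\bar r\,\nabla h\cdot a=O(\varepsilon^2)$. By (8), the same holds with $\bar r$ replaced by $1$. So $\nabla h/\varepsilon\to0$ in distributions. Taylor's formula gives

$$|h-\varepsilon H''(b)\phi_\varepsilon|\lesssim|\bar r-1|^2+|r-\bar r|,$$

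and the right side is $O(\varepsilon^2)$ in $L^1(Q)$. Therefore $\nabla(H''(b)\phi)=0$, that is, $\phi=c(t)/H''(b)$.

Taking $\xi=\xi(t)$ in (2) gives $\int_\Omega\phi_\varepsilon(t)=\int_\Omega\phi_{0,\varepsilon}$. In the limit, $\int_\Omega\phi(t)=\int_\Omega\phi_0$ for a.e. $t$. Thus $c(t)$ is the constant in assertion 2, and the theorem is proved. ∎

## Appendix. The a priori estimate (5)

The proof above does not need this appendix, since (5) belongs to the definition of a solution. For completeness we derive (5) for smooth solutions with positive density, as is done in [FZ, §3.2], but without the condition $\kappa\ge\gamma-2$. The underlying identity is due to Bresch and Desjardins [BD], and to [BGL] for nonconstant $b$.

Let $D_t=\partial_t+u\cdot\nabla$, $w=u+\nu\nabla\ln r$ and $\tilde h=H'(\rho)-H'(b)$. Differentiating the continuity equation gives $\rho D_t\partial_i\ln\rho=-\sum_j\partial_j(\rho\,\partial_iu_j)$. Adding $\nu$ times this to the momentum equation gives

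$$\rho D_tw+\varepsilon^{-2}\rho\nabla\tilde h=\nu\operatorname{div}(\rho\,\mathbb Au)-\nu\rho\,(\nabla^2\ln b)\,u .$$

Multiply by $w$ and integrate. Use $\int_\Omega\rho u\cdot\nabla\tilde h=\frac d{dt}\int_\Omega H(\rho|b)$ and the untruncated form of (12). With $Y=\frac12\mathcal F+\varepsilon^{-2}\int_\Omega H(\rho|b)$, we get

$$
\begin{aligned}
&Y'+\nu\int_\Omega\Big(\rho|\mathbb Au|^2+\varepsilon^{-2}b^2H''(\rho)|\nabla r|^2\Big)\\
&\qquad=-\nu\int_\Omega\rho\,w\cdot(\nabla^2\ln b)\,u-\frac\nu{\varepsilon^2}\int_\Omega\big(p'(\rho)-p'(b)\big)\nabla b\cdot\nabla r .
\end{aligned}
$$

The first term on the right is $O(\mathcal F+\mathcal E)$. For the second, we claim that

$$\frac{|p'(\rho)-p'(b)|^2}{H''(\rho)}\lesssim z^2\lesssim H(\rho|b).$$

The last inequality is the pointwise bound (10). The first is clear when $\frac12\le r\le2$. Elsewhere it follows from the pointwise bound (13), because $p'(\rho)^2/H''(\rho)=\rho^\gamma+\rho^{-\kappa}$ and $1/H''(\rho)\le\rho$.

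By Young's inequality, the second term is therefore at most half the dissipation plus $C\mathcal E$. Using (4), we conclude that

$$Y'+\frac\nu2\int_\Omega\Big(\rho|\mathbb Au|^2+\varepsilon^{-2}b^2H''(\rho)|\nabla r|^2\Big)\le C\big(Y+\mathcal E(0)\big),$$

with $C$ depending only on $\nu,\gamma,\kappa$ and $b$. Grönwall's lemma gives (5).
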